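\documentclass[twoside,a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\UU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbf E}
\newcommand{\Alt}{\mathsf A}
\newcommand{\SSS}{\mathsf S}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\begin{document}

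\title{Minimal Moments of Finite Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B30, 20C15, 81P45}

\begin{abstract}
We determine the smallest $2t$-th moment of a finite subgroup of $\UU_d(\CC)$ for every $t$ and every $d\ge53$.
The minimum is attained by a monomial group or by a unitary $2$-group, and this fails for $d=52$.
In this range the multiqubit Clifford groups are optimal exactly when $t\le 8$, and monomial groups are optimal for all $t\ge9$.
\end{abstract}

\maketitle

A unitary $t$-design is a finite subset of $\UU_d(\CC)$ on which every polynomial of degree $(t,t)$ in the matrix entries and their conjugates has its Haar average; see \cite{GAE}, \cite{RS}. The designs that are groups, called {\it unitary $t$-groups}, were classified for $t\ge2$ by Bannai--Navarro--Rizo--Tiep \cite{BNRT}, on the basis of the work of Guralnick--Tiep \cite{GT1}. They are rare. There are none with $t\ge4$ and $d\ge3$, and in most dimensions there are none with $t\ge 2$.

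This leaves the question of how close to a $t$-design a finite group can be. The usual measure is the frame potential, or $2t$-th moment. It has been computed or estimated for particular groups, among them those listed in \cite{GT1} and the Clifford groups \cite{Z}, \cite{GNW}, \cite{B+}. For an arbitrary finite group, the results of \cite{GT1} and \cite{BNRT} decide whether the moment equals that of the ambient classical group. Here we find its exact minimum for all $t$ and all $d\ge53$. The result can be compared with Collins' sharp form \cite{C1}, \cite{C2} of Jordan's theorem, and like that theorem it depends on the classification of finite simple groups.

Let $V=\CC^d$. For a compact subgroup $G$ of $\GL(V)$ put
$$M_{2t}(G)=\int_G|\mathrm{tr}(g)|^{2t}dg=\dim\bigl(V^{\otimes t}\otimes (V^*)^{\otimes t}\bigr)^G .$$
This depends only on the image $\bar G$ of $G$ in $\mathrm{PGL}(V)$. We say that $G$ {\it lies in} $\Gamma$ if a conjugate of $\bar G$ is contained in $\bar\Gamma$. If $H\le G$ then $M_{2t}(G)\le M_{2t}(H)\le[G:H]M_{2t}(G)$. A finite group $G$ is a unitary $t$-group exactly when $M_{2t}(G)=M_{2t}(\UU_d(\CC))$, and the latter number is $t!$ if $t\le d$. We study
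$$\mu_t(d)=\min\{M_{2t}(G)\mid G<\UU_d(\CC)\text{ finite}\}.$$

Call a set partition of $\{1,\dots,t,1',\dots,t'\}$ {\it uniform} if each block has as many primed as unprimed elements. Let $U(t,b)$ be the number of uniform partitions with $b$ blocks, and put
$$u_t(d)=\sum_{b\le d}U(t,b),\qquad u_t=\sum_{b}U(t,b).$$
Thus $u_t(d)=u_t$ if $t\le d$. The full monomial group $\UU_1(\CC)\wr\SSS_d$ has $2t$-th moment $u_t(d)$, and so does its finite subgroup $C_m\wr\SSS_d$ for $m>t$: the orbit sums of the basis tensors fixed by the diagonal subgroup are indexed by the uniform partitions with at most $d$ blocks (cf.\ \cite{Ta}). We write $\cC_{p,n}$ for a finite Clifford group of degree $p^n$, so that $\bar\cC_{p,n}=p^{2n}\cdot\Sp_{2n}(p)$. The groups $\Sp_{2n}(3)$ and $\GU_n(2)$ in Table I act through Weil representations, for which see \cite{TZ2}, \cite{GMST}.

\begin{thm}\label{main}
Let $d\ge53$ and $t\ge1$. Then $\mu_t(d)$ is the least of $u_t(d)$ and the entries in column $t$ of those lines of Table {\rm I} to which $d$ belongs. In particular:
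\begin{enumerate}[\rm(i)]
\item the minimum is attained by a monomial group or by a unitary $2$-group;
\item $\mu_t(d)=u_t(d)$ for all $t\ge9$, and for all $t\ge 6$ if $d$ is not a power of $2$.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\centerline{{\sc Table} I. Moments smaller than $u_t(d)$ in dimension $d\ge53$}
\smallskip
\begin{center}
\small
\begin{tabular}{|c|c||c|c|c|c|c|c|c|}\hline
$d$ & $G$ & $t=2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\ \hline\hline
$2^n$ & $\cC_{2,n}$ & 2&6&30&270&4590&151470&$9845550^{(\star)}$\\
$(3^n\pm1)/2$ & $\Sp_{2n}(3)$ &2&7&47&715&&&\\
$3^n$ & $\cC_{3,n}$ &2&8&80&&&&\\
$(2^n-(-1)^n)/3$ & $\GU_n(2)$ &2&8&86&&&&\\
$5^n$ & $\cC_{5,n}$ &2&12&&&&&\\
$p^n$, $p\ge7$ prime & $\cC_{p,n}$ &2&&&&&&\\ \hline
$342$ & $3O'N$ &2&&&&&&\\
$1333$ & $J_4$ &2&8&&&&&\\ \hline\hline
\multicolumn{2}{|c||}{$u_t$, for comparison}&3&16&131&1496&22482&426833&9934563\\ \hline
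\end{tabular}

\smallskip
$^{(\star)}$ For $d=64$ this entry is $9845549$.
\end{center}
\end{figure}

The bound $53$ is best possible. The group $2F_4(2)\cdot2$ of degree $52$ has $M_6=15$ and $M_8=120$ by \cite[Table I]{GT1}, while by \cite{BNRT} no unitary $2$-group has degree $52$.

\begin{proof}
The entries for the infinite families come from Proposition \ref{families} (below), and those for $3O'N$ and $J_4$ from \cite[Table I]{BNRT}. So all the stated values are attained. Suppose that $G$ is finite and $M_{2t}(G)<u_t(d)$. If $t\ge6$, Theorem \ref{large} (below) shows that $t\le8$ and $G$ lies in $\cC_{2,n}$, and we are done.

Let $t\le5$. By Theorem \ref{small} (below), either $G$ is a unitary $2$-group, or modulo scalars $G$ is a subgroup of $\mathrm O(V)$ or $\Sp(V)$ with $M_6(G)=15$. As $d\ge53$, in the first case $G$ lies in one of the groups of Table I by \cite[Theorem 3]{BNRT}, and in the second case $G$ lies in $\cC_{2,n}$ by \cite[Theorem 1.6]{GT1}. It remains to see that the moments omitted from the columns $t\le5$ are at least $u_t$. For the infinite families this is again contained in Proposition \ref{families}. For the other two groups, note that $M_{2t}$ is non-decreasing in $t$, that $M_6(3O'N)=3480$ by \cite[Table I]{BNRT}, and that $M_8(J_4)\ge1333^8/|J_4|>10^5$.
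\end{proof}

Together with the strict inequality in Proposition \ref{families}(i), this gives:

\begin{cor}
For $n\ge6$, the $n$-qubit Clifford group minimizes $M_{2t}$ among the finite subgroups of $\UU_{2^n}(\CC)$ if and only if $t\le8$.
\end{cor}

We begin with the range $t\le5$. The next theorem makes no use of the classification of finite simple groups. It can be viewed as a second step of Larsen's alternative \cite[Theorem 1.1]{GT1}. The idea that a small algebra $\End_G(V^{\otimes3})$ forces a rigid structure is also familiar from planar algebras \cite{BJL}.

\begin{thm}\label{small}
Let $d\ge20$, and let $G\le\UU_d(\CC)$ be a closed subgroup with $M_{2t}(G)<u_t$ for some $t\le5$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item {\sf (Unitary case)} $M_4(G)=2$.
\item {\sf (Self-dual case)} $G$ preserves a non-degenerate symmetric or alternating bilinear form up to scalars, and $M_6(G)=15$.
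\end{enumerate}
\end{thm}

\begin{proof}
We use the standard decomposition of mixed tensors \cite{Ko}. For partitions $\lambda,\mu$ of $k$, let $V_{\lambda;\mu}$ be the simple $\GL(V)$-module of highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$, and put $n_{\lambda;\mu}=n_{\mu;\lambda}=\dim V_{\lambda;\mu}^G$. The traceless $G$-invariants in $V^{\otimes k}\otimes(V^*)^{\otimes k}$ form a space of dimension $N_k=\sum_{\lambda,\mu\vdash k}f^\lambda f^\mu n_{\lambda;\mu}$, where $f^\lambda$ is the degree of the character of $\SSS_k$ labelled by $\lambda$. For $d\ge2t$ we have
\begin{equation}\label{traceless}
M_{2t}(G)=\sum_{k=0}^t\binom tk^2(t-k)!\,N_k .
\end{equation}
In particular, $M_4=2+4N_1+N_2$, $M_6=6+18N_1+9N_2+N_3$, and
\begin{align*}
M_8&=24+96N_1+72N_2+16N_3+N_4,\\
M_{10}&=120+600N_1+600N_2+200N_3+25N_4+N_5 .
\end{align*}
Under the Cartan product, the sum of the simple $\GL(V)$-modules is an integral domain graded by highest weights. So $N_1>0$ implies $N_2,N_3>0$, and then $M_{2t}\ge u_t$ for all $t\le5$. Hence $N_1=0$, that is, $G$ is irreducible. If $N_2=0$ then (i) holds, and $N_2\ge3$ contradicts the hypothesis.

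\smallskip
(a) Suppose $N_2=2$. Then $M_{2t}\ge u_t$ for $t\le4$. We show that $N_4\ge9$, which gives the contradiction $M_{10}\ge1545$. We have $n_{2;11}=0$, since otherwise $\Sym^2V$ and $\wedge^2V$ would be irreducible and isomorphic. If $n_{2;2}=n_{11;11}=1$, Cartan products give $n_{31;31}\ge1$. If $n_{11;11}=2$, they give $n_{22;22}\ge3$. In both cases $N_4\ge9$.

If $n_{2;2}=2$, then $n_{4;4}\ge3$. Regard a basis $f_1,f_2$ of $V_{2;2}^G$ as functions of bidegree $(2,2)$ on $\{(x,y)\in V^*\times V\mid x(y)=0\}$. By the Borel--Weil theorem, the function $f_1\partial_{x'}f_2-f_2\partial_{x'}f_1$ of $(x,x',y)$, where $x(y)=x'(y)=0$, is an element of $V_{31;4}^G$. Differentiating in $y$ instead gives an element of $V_{4;31}^G$. They cannot both vanish, as $f_1/f_2$ is not constant. So $n_{31;4}=n_{4;31}\ge1$ and $N_4\ge3+6$.

\smallskip
(b) Thus $N_2=1$. Since $N_3\ge4$ would give $M_{2t}\ge u_t$ for all $t\le5$, we have $N_3\le3$, and hence
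\begin{equation}\label{no21}
n_{21;\mu}=0\quad\text{for all }\mu\vdash3 .
\end{equation}
The $G$-module $\fsl(V)$ has length $2$. One of $\Sym^2V$, $\wedge^2V$, say $Q$, is a sum $A\oplus B$ of two irreducible $G$-modules. The algebra $\End_G(V^{\otimes2})$ is commutative, and is spanned by the identity, the flip, and a traceless tensor $f\in\End(Q)$. Let $\theta:\fgl(V)\to\Hom(A,B)$ be induced by the Lie algebra action on $Q$. We claim that $X:=\fsl(V)\cap\ker\theta$ is nonzero.

Write $Q\otimes V=Q_3\oplus R$, where $Q_3$ is $\Sym^3V$, respectively $\wedge^3V$, and $R$ has highest weight $(2,1)$. Decomposing $R\otimes R^*$ and $R\otimes Q_3^*$ over $\GL(V)$ and using \eqref{no21}, we get $\dim\End_G(R)=2$ and $\dim\Hom_G(Q_3,R)=1$. So $R=C\oplus D$ with $C,D$ irreducible, of multiplicities $2$ and $1$ in $Q\otimes V$.

For $T\in\End_G(V^{\otimes2})=(\fgl(V)^{\otimes2})^G$, the map $(\theta\otimes1)(T):A\otimes V\to B\otimes V$ is a block of $T_{13}+T_{23}$, where subscripts indicate tensor positions. An isotypic component of $Q\otimes V$ of type other than $C,D$ lies in $Q_3$ and is stable under both $T_{13}+T_{23}$ and $2T_{12}$. These operators have the same compression to $Q_3$, so they agree on the component. As $T_{12}$ preserves $A\otimes V$, the block vanishes there. It also vanishes on the component of type $D$. The component of type $C$ contributes at most $1$ to $\dim\Hom_G(A\otimes V,B\otimes V)$. So $\theta\otimes1$ is not injective on the $2$-dimensional space $(\fsl(V)^{\otimes2})^G$, and the claim follows.

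\smallskip
(c) Now $X$ is a proper nonzero subalgebra of $\fsl(V)$, and it is an irreducible $G$-module. Suppose $X$ is abelian. The sum of its joint eigenspaces is $G$-stable, so equals $V$, and $G$ permutes these eigenspaces. As $\fsl(V)$ has length $2$, they have dimension $1$. Then $G$ is monomial and $M_{2t}(G)\ge u_t$, a contradiction. So $X=[X,X]$. By Cartan's criterion the trace form is nonzero on $X$, and so $\fsl(V)=X\oplus Y$ with $Y=X^\perp$.

Let $\Omega$ and $\Omega'$ be the Casimir tensors of the trace form on $X$ and $\fsl(V)$. The tensor $\phi=[\Omega'_{13},\Omega'_{23}]\in\wedge^3\fsl(V)$ corresponds to the form $\mathrm{tr}([x,y]z)$. Let $\phi_i$ be its component in $\wedge^iX\otimes\wedge^{3-i}Y$. Then $\phi_2=0$ and $\phi_3=[\Omega_{13},\Omega_{23}]\ne0$, and $\phi_1\ne0$ because $X$ is not an ideal. Also, the antisymmetrization of $[\Omega_{13},\Omega'_{23}]$ is $\phi_3+\phi_1/3$. So $\phi_0,\phi_1,\phi_3$ are linear combinations of antisymmetrizations of products $T_{13}T'_{23}$ with $T,T'\in\End_G(V^{\otimes2})$.

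Among the products of the three spanning elements, only $f_{13}f_{23}$ can have a nonzero traceless component. It has the symmetry of $Q$ in two upper and in two lower indices. By \eqref{no21}, its traceless component therefore lies in $\End(Q_3)$, and is killed by antisymmetrization in $\fgl(V)^{\otimes3}$. Hence the $\phi_i$ lie in the span of the six permutations and the nine tensors $\delta^i_j\otimes f$, $1\le i,j\le3$. As an $\SSS_3$-module, this span is the sum of the conjugation module $\CC\SSS_3$ and of $\CC^3\otimes\CC^3$. It contains the sign character exactly twice. So $\phi_0=0$, that is, $[Y,Y]\subseteq X$. Thus $X$ is the fixed subalgebra of an involution of $\fsl(V)$. Being perfect, it is $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, and so $G$ preserves a form up to scalars.

\smallskip
(d) Changing $G$ by scalars, we may assume that it preserves the form. Let $\nu_j$ be the dimension of the space of $G$-invariants in $V^{\otimes2j}$ killed by all contractions with the form. The analogue of \eqref{traceless} is $M_{2t}=\sum_j\binom{2t}{2j}(2t-2j-1)!!\,\nu_j$ for $t\le 5$. As $M_4=3$, we have $\nu_1=\nu_2=0$. So $M_6=15+\nu_3$, $M_8\ge105+28\nu_3$ and $M_{10}\ge945+630\nu_3$. The hypothesis forces $\nu_3=0$, and (ii) holds.
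\end{proof}

Next we collect the numerical facts needed for larger $t$. Let $W_r(t)=\sum\binom{t}{t_1,\dots,t_r}^2$ be the $2t$-th moment of the diagonal torus of $\UU_r(\CC)$. By inclusion--exclusion,
\begin{equation}\label{ie}
U(t,b)=\sum_{r\le b}\frac{(-1)^{b-r}W_r(t)}{r!\,(b-r)!}.
\end{equation}
The values $u_2,\dots,u_8$ are in Table I, and
$$u_9=277006192,\qquad u_{10}=9085194458,\qquad u_{11}=345322038293.$$
The moment $M_{2t}(\UU_2(\CC))$ is the Catalan number $c_t$. The moments $c'_t=M_{2t}(\UU_3(\CC))$ for $1\le t\le10$ are $1$, $2$, $6$, $23$, $103$, $513$, $2761$, $15767$, $94359$, $586590$. For $0<\rho\le1$ put $u_t(k;\rho)=\sum_{b\le k}U(t,b)\rho^{b-1}$.

\begin{lem}\label{num}
\begin{enumerate}[\rm(i)]
\item We have $u_t<26\cdot2^{-t}t!^2$ for all $t$, $u_t<2^{\binom t2}$ for $t\ge6$, and $u_t<\frac43\,2^{\binom{t-1}2}$ for $t\ge9$.
\item The ratio $u_t(k;\rho)/k^{2t}$ is non-increasing in $t\ge1$.
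\item {\sf (Order bound)} If $G<\GL_k(\CC)$ is finite and $k^{2t_0}/|\bar G|\ge u_{t_0}(k;\rho)$, then $M_{2t}(G)\ge u_t(k;\rho)$ for all $t\ge t_0$. The same holds with strict inequalities.
\end{enumerate}
\end{lem}

\begin{proof}
Putting $x=2$ in $\sum_t u_tx^t/t!^2=\exp(\sum_{j\ge1}x^j/j!^2)$ gives the first bound in (i). It implies the second for $t\ge8$ and the third for $t\ge11$, and the listed values give the remaining cases. By \eqref{ie},
\begin{equation}\label{positive}
u_t(k;\rho)=\sum_{r=1}^k\frac{\rho^{r-1}e_{k-r}(\rho)}{r!}W_r(t),\qquad e_j(\rho):=\sum_{i=0}^j\frac{(-\rho)^i}{i!}\in[0,1].
\end{equation}
Since $W_r(t+1)\le r^2W_r(t)$, this proves (ii). Part (iii) follows from (ii) and the inequality $M_{2t}(G)\ge k^{2t}/|\bar G|$.
\end{proof}

Now we compute the moments of the three infinite families. The values for the Clifford groups are known \cite{Z}, \cite{GNW}. The basis of invariants used in (ii) comes from the theory of self-dual codes \cite{NRS}, \cite{GNW}. In (iii) we use the cycle index method \cite{F}, and rederive a formula of Rudvalis--Shinoda \cite{RuS}. Below, $\EE_H$ denotes the average over a finite group $H$.

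\begin{prop}\label{families}
\begin{enumerate}[\rm(i)]
\item $M_{2t}(\cC_{p,n})$ equals $\prod_{i=0}^{t-2}(p^i+1)$ if $t\le n+1$, and is one less than this if $t=n+2$. If $p^n\ge11$, then $M_{2t}(\cC_{p,n})>u_t(p^n)$ for all $t\ge t_p$, where $t_2=9$, $t_3=6$, $t_5=5$, and $t_p=4$ for $p\ge7$.
\item Let $n\ge5$. A Weil representation of $\Sp_{2n}(3)$ of degree $(3^n\pm1)/2$ has $M_{2t}=2,7,47,715$ for $t=2,3,4,5$, and $M_{12}\ge31309$.
\item Let $n\ge8$. A Weil representation of $\GU_n(2)$ of degree $(2^n-(-1)^n)/3$ has $M_{2t}=2,8,86$ for $t=2,3,4$, and $M_{10}>3000$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \cite[Lemma 2]{Z}, $M_{2t}(\cC_{p,n})$ is the number of orbits of $\Sp_{2n}(p)$ on $(\FF_p^{2n})^{t-1}$. By Witt's theorem, an orbit is given by a quotient of $\FF_p^{t-1}$, of dimension $r$ say, with an alternating form of rank $2j$ such that $r-j\le n$. The first assertion now follows from the identity $\sum_r\binom{t-1}r_pp^{\binom r2}=\prod_{i=0}^{t-2}(p^i+1)$. The number of orbits is also non-decreasing in $n$. So for $3\le t\le2n+2$ and $m=\lfloor(t-1)/2\rfloor$,
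$$M_{2t}(\cC_{p,n})\ge\frac{p^{2m(t-1)}}{|\Sp_{2m}(p)|}\ge\frac{p^{\binom{t-1}2}}{1-p^{-2}}.$$
The right side exceeds $u_t$ for $t\ge t_p$, by Lemma \ref{num}(i) and the values of $u_4,u_5$. If $p^n\ge11$ then $2n+2\ge t_p$. For $t=2n+2$ the middle term is $p^{2nt}/|\bar\cC_{p,n}|$, so the order bound covers all larger $t$.

\smallskip
(ii) Let $\omega$ be the reducible Weil representation, on the functions on $\FF_3^n$. Then $\omega^{\otimes t}\otimes\bar\omega^{\otimes t}$ acts on the functions on $Y^n$, where $Y=\FF_3^{2t}$ carries the form $\sum_{i\le t}y_i^2-\sum_{i>t}y_i^2$. There are $\ell_t=\prod_{i=0}^{t-1}(3^i+1)$ totally singular $t$-spaces $C<Y$. The indicator function of each $C^n$ is fixed by the standard generators of $\Sp_{2n}(3)$. If $n\ge t$, these functions are linearly independent. They then form a basis of the invariants, since $\omega\otimes\bar\omega$ is the permutation module on $\FF_3^{2n}$ and there are $\ell_t$ orbits on $(\FF_3^{2n})^t$.

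The irreducible Weil modules consist of the even and of the odd functions. So $M_{2t}$ is the average, over the $4^t$ sign changes of $Y$, of the number of fixed spaces $C$, weighted by the determinant in the odd case. Consider a sign change of $a$ of the first $t$ coordinates and $b$ of the last $t$. It fixes some $C$ exactly when both its eigenspaces are hyperbolic, that is, when $a\equiv b\pmod4$, and then its determinant is $1$. Thus for $n\ge t$,
$$M_{2t}=4^{-t}\sum_{a\equiv b\ (4)}\binom ta\binom tb\,\ell_{(a+b)/2}\,\ell_{t-(a+b)/2}.$$
For $t=2,\dots,6$ this is $2$, $7$, $47$, $715$, $31310$.

Finally let $(n,t)=(5,6)$. Evaluate a linear relation among the indicator functions at a basis of a totally singular $5$-space. It shows that the two spaces $C$ containing this $5$-space have opposite coefficients. The dual polar graph is connected, so the space of relations has dimension at most $1$, and $M_{12}\ge31309$.

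\smallskip
(iii) Let $\FF_4^\times=\langle\zeta\rangle$. For $g\in\GU_n(2)$ and $i=0,1,2$, put $d_i=\dim\ker(g-\zeta^i)$ and $X_i=(-2)^{d_i}$. The reducible Weil character is $\omega=(-1)^nX_0$. The character in question is $\chi=(-1)^n(X_0+\epsilon X_1+\epsilon^2X_2)/3$, with $\epsilon$ a primitive complex cube root of unity \cite{TZ2}.

We claim that the average of $X_0^a$ is independent of $n\ge a$. For $a=2j$ it is the number of orbits on $j$-tuples of vectors, and Witt's theorem applies. For $a=2j+1$ it is, up to sign, the sum over these orbits of the multiplicity of the trivial character of the stabilizer in $\omega$. Each stabilizer contains a standard $\GU_1(2)$, over which $X_0$ sums to $(-2)^n+2(-2)^{n-1}=0$. So the average is $0$, and the claim follows.

Hence $\EE_{\GU_n(2)}y^{d_0}-\EE_{\GU_{n-1}(2)}y^{d_0}$, a polynomial in $y$ of degree $n$ with leading coefficient $1/|\GU_n(2)|$, vanishes at $y=(-2)^a$ for $0\le a<n$. This determines it, and gives
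$$\Phi_a(z):=(1-z)\sum_nz^n\,\EE_{\GU_n(2)}X_0^a=\sum_{j=0}^a\binom aj_{-2}(-z)^j .$$
The generalized eigenspaces of $g$ for $1,\zeta,\zeta^2$ are non-degenerate and mutually orthogonal. So the series $\sum_nz^n\EE_{\GU_n(2)}\prod_iy_i^{d_i}$ has the form $R(z)\prod_iF(y_i,z)$. Setting some of the $y_i$ equal to $1$ identifies the factors, and we get
$$\sum_nz^n\,\EE_{\GU_n(2)}X_0^{a_0}X_1^{a_1}X_2^{a_2}=\frac{\Phi_{a_0}(z)\Phi_{a_1}(z)\Phi_{a_2}(z)}{1-z}.$$
Therefore, for $n\ge2t$, we may compute $M_{2t}$ as if the $X_i$ were independent, with moments $\Phi_a(1)$. These are $0$ for odd $a$ and $\prod_{i=1}^j(2^{2i-1}+1)$ for $a=2j$. The resulting joint cumulants of $j$ copies each of $\chi$ and $\bar\chi$ are $1,0,2,30,2394$ for $j=1,\dots,5$, and no other cumulants contribute for $t\le 5$. So $M_{2t}=2,8,86,3664$ for $t=2,3,4,5$.

For $t=5$ and $n=8,9$, at most the top two coefficients of each product $\prod_i\Phi_{a_i}$ are lost. Their absolute values are $1$ and $|\sum_i(1-(-2)^{a_i})/3|\le343$. As $|\chi|^{10}$ is an average of monomials in the $X_i$ with unimodular coefficients, $M_{10}\ge3664-344$.
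\end{proof}

Our next aim is to bound the moments of almost quasisimple groups. For groups of large rank the order bound is useless until $t$ is large, and we replace it by the following inequality. The comparison of $\chi\bar\chi$ with permutation characters is a standard tool for the fourth moment, see e.g.\ \cite{MMT}.

\begin{lem}\label{holder}
Let a finite group $L$ act on $V$, and let $H,K\le L$ centralize each other. Let $\pi$ be the permutation character of $L$ on $L/H$, and let $\Delta$ be the sum of the squares of the degrees of the distinct irreducible constituents of $K$ on $V$. Then for $t\ge2$,
$$M_{2t}(L)\ge\Delta^t\Big/\bigl(\EE_H\,\pi^{1/(t-1)}\bigr)^{t-1}.$$
\end{lem}

\begin{proof}
Let $\chi$ be the character of $V$. The image of $\CC K$ has dimension $\Delta$ and lies in $\End_H(V)$. By Frobenius reciprocity and H\"older's inequality,
$$\Delta\le\EE_L\bigl(|\chi|^2\pi\bigr)\le M_{2t}(L)^{1/t}\bigl(\EE_L\pi^{t/(t-1)}\bigr)^{(t-1)/t}.$$
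By reciprocity again, $\EE_L(\pi\cdot\pi^{1/(t-1)})=\EE_H\pi^{1/(t-1)}$.
\end{proof}

We will use the following facts on small representations. From now on the term {\it Weil} refers only to $\SU_n(q)$, and to $\Sp_n(q)$ with $q$ odd.
\begin{enumerate}
\item[(F1)] For $m\ge14$, the irreducible characters of $2\Alt_m$ other than the trivial one and the deleted permutation character have degree at least $m^2/4$; see \cite{Ra}, \cite{KT}.
\item[(F2)] By \cite{TZ1}, a nontrivial non-Weil irreducible character has degree at least $(q^n-q)/(q-1)$ for $\SL_n(q)$ and at least $q^{2n-5}$ for $\SU_n(q)$, if $n\ge5$. It has degree at least $q^{n-3}$ for $\Sp_n(q)$ if $n\ge8$, and for the spin groups of dimension $n\ge10$.
\item[(F3)] If a nontrivial irreducible character of $\SU_n(q)$, or of $\Sp_n(q)$ with $q$ odd, has only trivial and Weil constituents on a standard subgroup $\SU_m(q)$, respectively $\Sp_m(q)$, with $m\ge5$, then it is a Weil character; see \cite[\S2]{GMST} and \cite{TZ2}.
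\end{enumerate}

\begin{prop}\label{aqs}
Let $G<\GL_k(\CC)$ be a finite group with an irreducible quasisimple normal subgroup, whose simple quotient is $S$. Suppose that $|\bar G|>6\cdot10^{12}$. Then $M_{2t}(G)\ge u_t(k)$ for all $t\ge6$, except possibly in the following cases.
\begin{enumerate}[\rm(i)]
\item $(S,k)=(Co_2,23)$ or $(Co_1,24)$. Here the inequality holds for $t\ge11$.
\item $S=\mathrm{PSp}_8(3)$ and $k=40$ or $41$. Here it holds for $t\ge7$, and $M_{12}(G)\ge4590$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the universal cover of $S$, and let $\chi$ be its character on $\CC^k$. We have $\bar G\le\Aut(S)$ and $M_{2t}(G)\ge M_{2t}(L)/|\Out(S)|$.

\smallskip
$\bullet$ {\bf Sporadic groups and groups of small rank.} If $S$ is sporadic or $F_4(2)$, then \cite{Atlas} shows that $k^{12}>u_6|\Aut(S)|$, except in case (i), where $k^{22}>u_{11}|\Aut(S)|$. So the order bound applies.

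Suppose that $S$ is any other exceptional group of Lie type, or is linear, unitary or symplectic of dimension at most $6$, or orthogonal of dimension at most $13$. As $|\Aut(S)|>6\cdot10^{12}$, the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL} give $|\Aut(S)|\le k^9/2$. By (F2), the same is true for the non-Weil characters of $\Sp_8(q)$. Then $k\ge29$ and $k^{12}/|\bar G|\ge2k^3>u_6$, so the order bound applies again.

\smallskip
$\bullet$ {\bf Alternating groups.} Let $S=\Alt_n$, so $n\ge16$. Suppose first that $\chi$ is the deleted permutation character. Then $G$ lies in $\SSS_{k+1}$, and counting the permutations with $r+1$ fixed points gives
$$M_{2t}(G)\ge\sum_{r=1}^k\frac{e_{k-r}(1)}{r!}\cdot\frac{r^{2t}}{r+1}.$$
For $r\ge2$ we have $W_r(3)=6r^3-9r^2+4r\le r^6/(r+1)$, and hence $W_r(t)\le r^{2t}/(r+1)$. Comparison with \eqref{positive} gives $M_{2t}(G)\ge u_t(k)-1/2$. This suffices, since both $M_{2t}(G)$ and $u_t(k)$ are integers.

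Now let $\chi$ be any other character, and put $m=2t+2$. Suppose $m\le n-2$, and let $K$ and $H$ be the preimages in $L$ of $\Alt_m$ and $\Alt_{n-m}$. They commute since $K$ is perfect. If $\chi$ is not a spin character, its diagram contains $(2,2)$ or $(3,1,1)$, and so does some subdiagram of size $m$. So in all cases (F1) gives $\Delta\ge(t+1)^4$. If $h\in H$ fixes $j$ of the $n-m$ points, then $\pi(h)\le m!\binom{m+j}j\le m!\,(m+1)^j$. Put $x=(m+1)^{1/(t-1)}\le15^{1/5}$. Since $\EE_H\binom ji\le2/i!$, we have $\EE_Hx^j\le2e^{x-1}-1<3.2$. As $2\cdot3.2^{t-1}\le4^{t-1}$, Lemma \ref{holder} yields
$$M_{2t}(G)\ge B_t:=\frac{(t+1)^{4t}}{4^{t-1}(2t+2)!}.$$
For the first $t$ not covered we have $n\in\{2t+2,2t+3\}$, and then $k^{2t}/n!\ge B_t$ by (F1). By the order bound it remains to show that $B_t\ge u_t$. In view of Lemma \ref{num}(i) and $(2t+2)!\le4^{t+1}(t+1)!^2$, it is enough that
$$\bigl((t+1)^t/t!\bigr)^4\ge26\cdot8^t(t+1)^2 .$$
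This holds for $t=6$. When $t$ increases by $1$, the left side grows by a factor at least $16$ and the right side by a factor less than $11$.

\smallskip
$\bullet$ {\bf Classical groups, non-Weil characters.} Now $L$ is one of the groups in Table II, with natural module of dimension $n$. Here $n\ge7$ in the first two lines, $n\ge10$ in the third, and $n\ge14$ in the fourth. Write $q=p^f$ and $s=t-1\ge5$, and suppose first that $s$ is in the range given in the table. Let $K$ be the indicated standard subgroup, with support $E$, and let $H$ be the standard subgroup on the complement $E'$. For $h\in H$, let $F$ be its fixed space on $E'$, and put $\tau(h)=|F|$. By (F2) and (F3) we have $\Delta\ge\delta^2$.

\begin{figure}[ht]
\centerline{{\sc Table} II. Data for the classical groups}
\smallskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||c|c|c|c|}\hline
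$L$ & $K$ & Range & $\delta$ & $\pi\le$ & $\nu$ & $|\Out(S)|\le$\\ \hline\hline
$\SL_n(q)$ & $\SL_s(q)$ & $n\ge s+3$ & $q^{s-2}(q+1)$ & $q^{s^2}\tau^{2s}$ & $q+3$ & $q^2$\\
$\SU_n(q)$ & $\SU_s(q)$ & $n\ge s+3$ & $q^{2s-5}$ & $2.4\,q^{s^2}\tau^{s}$ & $q+1$ & $q^3$\\
$\Sp_n(q)$ & $\Sp_{2s}(q)$ & $n\ge2s+2$ & $q^{2s-3}$ & $q^{2s^2+s}\tau^{2s}$ & $2q+2$ & $q$\\
$\Spin^\varepsilon_n(q)$ & $\Spin^+_{2s}(q)$ & $n\ge2s+6$ & $q^{2s-3}$ & $5q^{2s^2-s}\tau^{2s}$ & $\frac{q^4-1}{q-1}$ & $q^2$\\ \hline
\end{tabular}
\end{center}
\end{figure}

We justify the bounds on $\pi(h)$. Put $j=\dim F$. In the linear case, a point of $L/H$ is a biorthogonal system of $s$ vectors and $s$ covectors. For a point fixed by $h$ there are at most $q^{s(s+j)}$ choices of the vectors, and then at most $q^{sj}$ choices of the covectors.

In the other cases a fixed point is an isometric embedding of $E$ in $E\perp F$. Choose successively the images of $s$ orthonormal vectors (unitary case) or of $s$ hyperbolic pairs. When $i$ choices remain, the next one is made in a space of dimension $i+j$ and rank at least $i$, respectively of dimension $2i+j$ and rank at least $2i$. The number of possibilities is at most
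$$q^{2i+2j-1}(1+q^{-i}),\qquad q^{4i+2j-1},\qquad q^{4i+2j-3}(1+q^{1-i})$$
in the unitary, symplectic and orthogonal cases. Multiplying over $1\le i\le s$ and using $\prod_{i\ge1}(1+2^{-i})<2.4$, we obtain the stated bounds.

The average $\EE_H\tau$ in the unitary case, and $\EE_H\tau^2$ in the other cases, counts the orbits of $H$ on vectors, respectively pairs of vectors, of $E'$. By Witt's theorem it is at most $\nu$. Lemma \ref{holder} now shows that $M_{2t}(G)$ is at least
\begin{equation}\label{four}
9\left(\tfrac95\right)^sq^{s^2-2s-6},\quad \tfrac5{12}\left(\tfrac23\right)^sq^{3s^2-7s-13},\quad
3^{-s}q^{2s^2-4s-7},\quad \tfrac15\left(\tfrac8{15}\right)^sq^{2s^2-4s-8}
\end{equation}
in the four cases.

Next let $s$ be the first value outside the range. In the linear and unitary cases $n=s+2$, and we use $|\bar G|\le q^{n^2}$ and $k\ge(q^n-q)/(q+1)\ge\frac{21}{32}q^{n-1}$. These two bounds hold for Weil characters as well. In the symplectic case $n=2s$ and $|\bar G|\le q^{n(n+1)/2+1}$. In the orthogonal case $n\in\{2s+4,2s+5\}$ and $|\bar G|\le q^{n(n-1)/2+1}$. Using (F2) in the last two cases, we find that $k^{2t}/|\bar G|$ is at least
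\begin{equation}\label{three}
\left(\tfrac{21}{32}\right)^{2s+2}q^{s^2-2},\qquad q^{2s^2-3s-7},\qquad q^{2s^2-s-7},
\end{equation}
respectively. Each expression in \eqref{four} and \eqref{three} exceeds $2^{s(s+1)/2}$ for $(q,s)=(2,5)$, and its ratio to $2^{s(s+1)/2}$ increases with $q$ and with $s$. Since $u_t<2^{s(s+1)/2}$, the order bound completes this case.

\smallskip
$\bullet$ {\bf Weil characters.} Let $L=\SU_n(q)$ with $n\ge7$. The character $\chi$ extends to $\GU_n(q)$, and a subgroup of $G$ of index at most $2f\le q$ lies in $\GU_n(q)$. If $n\ge s+3$, apply Lemma \ref{holder} to $\GU_n(q)$, with $K=\GU_s(q)$ and $H=\GU_{n-s}(q)$. All $q+1$ constituents of the reducible Weil character of $K$ occur in $\chi$, so $\Delta\ge q^{2s}/(q+1)$. The bounds for $\pi$ and $\nu$ are unchanged. Hence
$$M_{2t}(G)\ge\tfrac5{12}\left(\tfrac23\right)^{2s+1}q^{s^2-2}>2^{s(s+1)/2}>u_t .$$
The values $s\ge n-2$ are covered by \eqref{three} and the order bound.

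Finally let $L=\Sp_{2l}(q)$, with $q$ odd and $l\ge4$. The diagonal automorphism moves $\chi$, so $[\bar G:S]\le f$. For $t\le2l$ take $m=\lfloor s/2\rfloor$, $K=\Sp_{2m}(q)$ and $H=\Sp_{2l-2m}(q)$. Weil characters of $K$ of both degrees occur in $\chi$, so $\Delta\ge q^{2m}/2$. Also $\pi\le q^{2m^2+m}\tau^{2m}$, and $(\EE_H\tau^{2m/s})^s\le(\EE_H\tau)^{2m}=4^m$ by concavity. Therefore
$$M_{2t}(G)\ge\frac{q^{m(2t-2m-1)}}{2^{t+2m}f}\ge B'_t:=\frac{q^{\binom t2-1}}{4^{t-1}f}.$$
For $t=2l+1$ we have $k^{2t}/|\bar G|\ge(1-q^{-l})^{2t}q^{\binom t2}/(2^{2t-1}f)\ge B'_t$. By Lemma \ref{num}(i) and the value of $u_7$, we have $B'_t\ge u_t$ unless $(q,t)=(3,6)$. In that case $B'_6>4590$, and if $l\ge5$ then $M_{12}(G)>u_6$ by Proposition \ref{families}(ii).
\end{proof}

We can now treat all primitive groups. By \cite{C1}, a finite primitive group $G$ of degree $k\ge2$ satisfies $|\bar G|\le J(k)$, where $J(2),\dots,J(9)$ are
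$$60,\quad360,\quad25920,\quad25920,\quad6531840,\quad1451520,\quad348364800,\quad4199040,$$
$J(12)=448345497600$, and $J(k)=(k+1)!$ otherwise. Put
$$\rho_1=1,\qquad\rho_2=\tfrac16,\qquad\rho_3=\dots=\rho_8=\tfrac29,\qquad\rho_9=\rho_{10}=\tfrac14 .$$

\begin{prop}\label{prim}
Let $G<\GL_k(\CC)$ be a finite irreducible primitive group.
\begin{enumerate}[\rm(i)]
\item If $k\le10$, then $M_{2t}(G)\ge u_t(k;\rho_k)$ for all $t\ge1$.
\item If $k\ge11$, then $M_{2t}(G)\ge u_t(k)$ for all $t\ge11$.
\item If $k\ge27$ and $6\le t\le10$, then $M_{2t}(G)\ge u_t$, except possibly when $t\le8$ and $G$ lies in some $\cC_{2,n}$, or when $t=6$ and $k\in\{40,41\}$.
\item If $k\ge27$, then $M_8(G)\ge30$, $M_{10}(G)\ge270$, $M_{12}(G)\ge4590$ and $M_{14}(G)\ge151469$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The case $k=1$ is trivial. We have $u_t(2;\frac16)=\frac1{12}\binom{2t}t+\frac56$. This is at most $c_t$ for $t\le8$, and at most $4^9/60$ for $t=9$. For $3\le k\le8$ and $t=1,\dots,7$, the numbers $u_t(k;\frac29)$ are at most $1$, $2$, $4$, $13$, $68$, $499$, $4742$. The first six are at most $c'_t$, and $k^{14}/J(k)>10^4$. For $k=9,10$ we have $u_t(k;\frac14)\le t!$ if $t\le6$, and $k^{12}/J(k)>10^4$. In each case the order bound finishes the proof.

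\smallskip
For the remaining parts, choose a decomposition $\CC^k=V_1\otimes\dots\otimes V_r$ whose factors are permuted by $G$ and have dimensions $2\le k_1\le\dots\le k_r$, with $r$ as large as possible. The stabilizer of $V_i$ induces a finite subgroup of $\mathrm{PGL}(V_i)$; let $H_i$ be its preimage in $\SL(V_i)$. A direct sum or tensor decomposition of $V_i$ preserved by $H_i$ could be transported along the orbit of $V_i$. So $H_i$ is irreducible, primitive, and neither tensor decomposable nor tensor induced. By \cite[Proposition 2.8]{GT2}, either $H_i$ lies in a Clifford group or it has an irreducible quasisimple normal subgroup.

Suppose first that $r=1$. For $k=11,12$ we have $k^{22}/J(k)>u_{11}$. Moreover, $13^{22}>6\cdot10^{12}u_{11}$ and $27^{12}>6\cdot10^{12}u_6$. So (ii) and (iii) follow from the order bound and Propositions \ref{families}(i) and \ref{aqs}.

In general, put $m_i=M_{2t}(H_i)$. The group $G$ lies in a tensor product of tensor wreath products $H_i\wr\SSS_{r_i}$, one for each orbit on the factors, where $r_i$ is the orbit length. Taking symmetric powers of the spaces of invariants, we get
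$$M_{2t}(G)\ge P_t:=\prod_{\text{orbits}}\binom{m_i+r_i-1}{r_i}\ge\frac{m_1\cdots m_r}{r!}.$$
If $P'_t$ is the same expression with the factor $V_1$ deleted, then $P_t\ge P'_t\max(1,m_1/r)$.

\smallskip
(ii) We show by induction on $r$ that $P_t\ge u_t(k)$ for $k,t\ge11$, for any list of groups $H_i$ as above. Let $r\ge2$, $a=k_1$ and $k'=k/a$.

Suppose $k'\le20$. We have $j^{22}/J(j)>8\cdot10^7$ for $3\le j\le20$, and $2^{22}/J(2)>6\cdot10^4$. As $k\ne4$, it follows that $k^{22}/(r!\prod_iJ(k_i))>u_{11}$. Now use $m_i\ge k_i^{2t}/J(k_i)$ and Lemma \ref{num}(ii).

Suppose $k'\ge21$, so that $P'_t\ge u_t(k')$. If $t\le k'$ then $u_t(k')=u_t(k)$, so assume $t>k'$. Consider a uniform partition $\sigma$ with more than $k'$ and at most $ak'$ blocks, and fix $k'$ of its blocks. Place them, in order, in the $k'$ columns of an $a\times k'$ array: the first in row $1$, and each of the others in row $1$ or $2$. Put the remaining blocks in distinct free cells. Merging along rows and along columns gives $2^{k'-1}$ different pairs of uniform partitions, with at most $a$ and $k'$ blocks, whose common refinement is $\sigma$. Since also $u_t(a)\ge2^{k'-1}$, we obtain
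$$u_t(k)\le u_t(k')+2^{1-k'}u_t(a)u_t(k')\le2^{2-k'}u_t(a)u_t(k').$$
On the other hand, $m_1\ge10^{-4}u_t(a)$. For $a\ge11$ this follows from the case $r=1$, for $3\le a\le10$ from $a^{22}/J(a)>10^{-4}u_{11}$ and Lemma \ref{num}(ii), and for $a=2$ from $J(2)=60$. As $10^4r\le10^4k'\le2^{k'-2}$, we conclude that $P_t\ge P'_tm_1/r\ge u_t(k)$.

\smallskip
(iii) If $r\ge3$, deleting factors gives $P_t\ge c_t^3/6$. If $r=2$ and $k_1\ge3$, then $P_t\ge(c'_t)^2/2$. If $r=2$ and $k_1=2$, then $k_2\ge14$ and $P_t\ge c_t\,t!$. Each of these exceeds $u_t$ for $6\le t\le10$.

\smallskip
(iv) The last two bounds follow from the proof of (iii), using Propositions \ref{families}(i) and \ref{aqs}(ii) in the exceptional cases. If $G$ is not a unitary $3$-group, then $M_8(G)\ge40$ and $M_{10}(G)\ge320$ by \eqref{traceless}. Otherwise, as $k\ge27$, the group $G$ lies in $\cC_{2,n}$ with $n\ge5$ by \cite[Theorem 4]{BNRT}, and Proposition \ref{families}(i) applies.
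\end{proof}

It remains to pass to arbitrary finite groups. As in \cite{C2}, we enlarge a given group to a product of wreath products of primitive groups.

\begin{thm}\label{large}
Let $d\ge53$ and $t\ge6$, and let $G<\GL_d(\CC)$ be finite. Then $M_{2t}(G)\ge u_t(d)$, unless $t\le8$, $d=2^n$ and $G$ lies in $\cC_{2,n}$.
\end{thm}

\begin{proof}
Choose a decomposition $V=V_1\oplus\dots\oplus V_l$ whose summands are permuted by $G$, with $l$ as large as possible. Let $k_i=\dim V_i$, with $k_1$ largest. The stabilizer of $V_i$ induces an irreducible primitive group $H_i$ on it. By Proposition \ref{prim} we may assume $l\ge2$.

Let $\Sigma\le\SSS_l$ be the product of the symmetric groups on the $G$-orbits of summands. Then $G$ lies in $\Gamma=(\prod_i\UU_1(\CC)H_i)\rtimes\Sigma$, and
\begin{equation}\label{wreath}
M_{2t}(G)\ge M_{2t}(\Gamma)=\sum_{(\alpha,\beta)}\ \prod_{i=1}^lM_{2t_i}(H_i).
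\end{equation}
Here the sum is over the $\Sigma$-orbits of pairs of maps $\alpha,\beta:\{1,\dots,t\}\to\{1,\dots,l\}$ with equal fibre sizes $t_i=|\alpha^{-1}(i)|=|\beta^{-1}(i)|$.

Define weights $w_i(x)$ as follows. Put $w_i(0)=1$, and $w_i(x)=0$ for $x>k_i$. For $1\le x\le k_i$ put
$$w_i(x)=\begin{cases}\rho_{k_i}^{\,x-1}&\text{if }k_i\le10,\\ 1/\binom{x+11}{x}&\text{if }x\le10<k_i,\\ 1&\text{if }x\ge11.\end{cases}$$
We claim that $M_{2j}(H_i)\ge\sum_xU(j,x)w_i(x)$ for all $j\ge0$. This follows from Proposition \ref{prim}(i), (ii), unless $1\le j\le10<k_i$. For such $j$, \eqref{ie} shows that $U(j,x)/j!$ is at most $1,\frac32,9,132$ for $x=1,2,3,4$, and we have $u_j/j!<2504$. So the sum is at most
$$j!\left(\tfrac1{12}+\tfrac{1.5}{78}+\tfrac9{364}+\tfrac{132}{1365}+\tfrac{2504}{4368}\right)<j!\le M_{2j}(H_i),$$
as claimed.

A pair $(\alpha,\beta)$ with a uniform partition of each of its fibres is the same thing as a uniform partition of $\{1,\dots,t,1',\dots,t'\}$ with a map from its set of blocks to $\{1,\dots,l\}$. Substituting in \eqref{wreath}, we therefore get
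\begin{equation}\label{weights}
M_{2t}(G)\ge\sum_bU(t,b)A(b),\qquad A(b):=\sum_\varphi\prod_iw_i(|\varphi^{-1}(i)|),
\end{equation}
where $\varphi$ runs over the $\Sigma$-orbits of maps $\{1,\dots,b\}\to\{1,\dots,l\}$.

\smallskip
(a) Suppose $k_1\le10$. We show that $A(b)\ge1$ for all $b\le d$. For $b\le l$, an injective map contributes $1$. For $l\le b\le d$, let $A^*(b)$ be the contribution of the surjective maps. Then $|\Sigma|A^*$ is the binomial convolution of the sequences $(0,w_i(1),w_i(2),\dots)$. Binomial convolution preserves the class of non-negative log-concave sequences without internal zeros \cite{W}, so $A^*$ is log-concave. As $A^*(l)\ge1$, it suffices to check that $A^*(d)\ge1$. We have
$$A^*(d)=d!\Big/\prod_{\text{orbits}}r!\,\bigl(k!\,\rho_k^{1-k}\bigr)^r,$$
where a typical orbit consists of $r$ summands of dimension $k$. Put $y=(d!)^{1/d}$. Then $y\ge d/e$, and $y>20$ since $d\ge53$. It is enough to show that the factor for each orbit is at most $y^{kr}$. This is clear for $k=1$. For $2\le k\le10$ one checks that $e\,(k-1)!\le(20\rho_k)^{k-1}$. As $r\le d/k$, this gives
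$$(r!)^{1/r}k!\,\rho_k^{1-k}\le ey\,(k-1)!\,\rho_k^{1-k}\le y^k .$$

\smallskip
(b) Suppose $k_1\ge11$ and $t\ge11$. The term of \eqref{wreath} in which $\alpha$ and $\beta$ are constantly $1$ equals $M_{2t}(H_1)\ge u_t(k_1)$. The remaining terms add up to at least $\sum_{b>k_1}U(t,b)A(b)$. So it suffices to show that $A(b)\ge1$ for $k_1<b\le d$.

Write $b=D+x$, with $D=k_1+\dots+k_{i-1}$ and $1\le x\le k_i$. Let $A'(b)$ be the contribution to $A(b)$ of the orbits of maps with fibre sizes $(k_1,\dots,k_{i-1},x,0,\dots,0)$. Then $A'(k_1)=1$ and
$$A'(D+x)=A'(D)\binom{D+x}x\frac{w_i(x)}r .$$
Here $r=1$ if $x<k_i$, and otherwise $r$ is the number of indices $j\le i$ in the $\Sigma$-orbit of $i$. In particular $r\le(D+x)/x$. We show that $A'(D+x)\ge A'(D)$. If $k_i\ge11$ this is immediate from the definition of $w_i$, since $D\ge11$. Let $k_i\le10$. Either $r=1$, or $D\ge12$. In both cases
$$\frac1r\binom{D+x}x\ge\binom{x+11}{x-1}\ge\rho_{k_i}^{\,1-x},$$
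where the last inequality is checked directly for $x\le k_i\le10$. By induction on $i$, we get $A(b)\ge A'(b)\ge1$.

\smallskip
(c) Suppose $k_1\ge27$ and $6\le t\le10$. Put $m_j=M_{2j}(H_1)$. If $t\ge9$, then $M_{2t}(G)\ge m_t\ge u_t$ by Proposition \ref{prim}(iii). For smaller $t$ we use Proposition \ref{prim}(iv), and only those terms of \eqref{wreath} that involve $V_1$ and $V_2$. They give
$$M_{14}(G)\ge m_7+49m_6+441m_5>u_7,\qquad M_{16}(G)\ge64m_7+784m_6>u_8 .$$
If $V_1$ and $V_2$ are in different orbits, then $M_{12}(G)\ge\sum_j\binom6j^2m_j\ge23947>u_6$. If they are in the same orbit, then $M_{12}(G)\ge m_6+36m_5+225m_4m_2\ge27810>u_6$.

\smallskip
(d) Finally, suppose $11\le k_1\le26$ and $6\le t\le10$. For these $t$ the ratio $u_t/t!$ is less than $32$, $85$, $247$, $764$, $2504$, respectively. In \eqref{wreath} we have $M_{2t_i}(H_i)\ge t_i!$ whenever $t_i\le k_i$. So $M_{2t}(G)/t!$ is at least the number of $\Sigma$-orbits of maps $\alpha$ with all $t_i\le k_i$.

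Let $r$ be the length of the orbit of $V_1$. If $r\ge3$, this number is at least $3^t/6$. If $r=2$, there is a further orbit because $d\ge53$, and the number is at least $2^{t-1}+t\,2^{t-2}$. If $r=1$, then $\Gamma=\UU_1(\CC)H_1\times\Gamma'$, where $\Gamma'$ has degree at least $27$ and is reducible or imprimitive. Then $M_4(\Gamma')>2$, so $N_2\ge1$ for $\Gamma'$. By \eqref{traceless}, $M_{2j}(\Gamma')\ge j!\,(1+j(j-1)/4)$ for $j\le10$. Hence
$$\frac{M_{2t}(G)}{t!}\ge\sum_j\binom tj\Bigl(1+\frac{j(j-1)}4\Bigr)=2^t\Bigl(1+\frac{t(t-1)}{16}\Bigr).$$
In all three cases the bound exceeds $u_t/t!$.
\end{proof}

We have not determined $\mu_t(d)$ for $d\le52$, where groups such as $\SL_2(5)$, $6Suz$, $2Co_1$ and $2F_4(2)\cdot2$ improve on the monomial groups for some $t$. However, only finitely many pairs $(d,t)$ are left open. Indeed, fix $d$ and let $\Gamma$ be as in the last proof. If $l=d$ then $G$ is monomial. If $l<d$, then $[\Gamma:\Gamma^\circ]$ is bounded in terms of $d$ by \cite{C1}. Laplace's method on the torus $\Gamma^\circ$ then gives $M_{2t}(G)\ge c\,d^{2t}t^{-(d-2)/2}$, with $c>0$ depending only on $d$. The same method gives $u_t(d)\le W_d(t)=O(d^{2t}t^{-(d-1)/2})$. So in every dimension, $\mu_t(d)=u_t(d)$ for all large $t$.

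\end{document}
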